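# A stable second-order Yee scheme for curved conductors and dielectric interfaces, at the full time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We modify the three-dimensional Yee scheme within a bounded number of cells of a curved conducting wall and a curved material interface. The resulting scheme is explicit, conserves energy and charge, has no spurious modes, and is stable for every time step below the usual Courant limit. For $C^{1,1}$ surfaces it converges with second order in $L^2$, up to the surfaces and uniformly in the position of the grid. The main tool is a discrete extension operator that commutes with the exterior derivative. It also gives local bounded cochain projections on unfitted meshes, and explicit unfitted Maxwell schemes of every spatial order.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $\Omega_-$ be a possibly empty Lipschitz open set with $\overline\Omega_-\subset\Omega$, and put $\Sigma=\partial\Omega_-$ and $\Omega_+=\Omega\setminus\overline\Omega_-$. Let $\varepsilon,\mu$ be positive constants on each of $\Omega_\pm$, and let $c_*=\max(\varepsilon\mu)^{-1/2}$. We consider

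$$\varepsilon\,\partial_tE=\operatorname{curl}H,\qquad \mu\,\partial_tH=-\operatorname{curl}E\quad\text{in }\Omega,\qquad n\times E=0\quad\text{on }\partial\Omega.\tag{1}$$

In a homogeneous box, Yee's scheme [Y] is explicit, conservative and second-order accurate [MS]. It is stable for time steps $\tau<h/(\sqrt3c_*)$. The accuracy is lost when $\partial\Omega$ or $\Sigma$ cuts the grid. A long-standing problem is to restore it by a local modification without giving up the other properties.

### Best previous results

*Interfaces.* Bauer, Werner and Cary [BWC] found a three-dimensional scheme that is second order in experiments, but it is nonsymmetric and unstable in time. Its stable symmetrization is first order [WBC]. Tsukerman [T] judged that "the odds of preserving the second order of the free-space Yee scheme in the presence of interfaces are slim". A second-order embedding scheme for one and two dimensions is given in [DDH].

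*Conductors.* The Dey–Mittra scheme [DM] reduces the time step. The scheme of Zagorodnov, Schuhmann and Weiland [ZSW] avoids this and is second order in experiments, but I know of no convergence proof. Engquist, Häggblad and Runborg [EHR] prove energy conservation and the optimal Courant condition for a consistent closure in two dimensions.

*Fitted meshes.* The stable hybrid method of [RB] needs a fitted mesh and implicit solves. The explicit Yee-like method of [ER] is proved to be first order on fitted tetrahedra.

*Unfitted elements.* Recent unfitted discretizations of the de Rham complex stabilize the full space on the active mesh [DDN, BM]. The analysis in [DDN] assumes that the active domains are uniformly Lipschitz. Row-sum mass lumping of splines is limited to second order; see [VSB] for the trimmed case and [GQ] for sparse approximate inverses.

### New results

Constants may depend on the domains, materials, polynomial degree and mesh regularity. They never depend on $h$ or on the position of the mesh, and $h$ is always sufficiently small. For Maxwell fields, $H^s$ means $H^s(\Omega_+)\times H^s(\Omega_-)$.

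**Theorem 1.** Let $r=2$ if $\partial\Omega$ and $\Sigma$ are $C^{1,1}$, and $r=3/2$ otherwise. Let $s=3$. On every Yee lattice of width $h$ there is a leapfrog scheme for (1), with a local reconstruction of the fields, that has the following properties.

1. It is explicit, with stencils of radius $Ch$. Its unknowns are a subset of Yee's. At distance greater than $Ch$ from $\partial\Omega\cup\Sigma$ it is exactly Yee's scheme.
2. Whenever $\theta=\sqrt3c_*\tau/h<1$, it conserves a positive definite energy. It preserves the discrete Gauss laws stated in Section 6.
3. The nonzero eigenfrequencies of its spatial operator converge to those of (1), with multiplicity. There are no spurious ones, including near zero. The error is $O(h^r)$ if the eigenspace lies in $H^s$.
4. For solutions in $C^3([0,T];H^s)$, the $L^2(\Omega)$ error of both fields is at most $C_{T,\theta}(h^r+\tau^2)\|(E,H)\|_{C^3([0,T];H^s)}$.

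**Theorem 2.** For every $p\ge1$, on unfitted quasi-uniform tetrahedral meshes or with trimmed splines, there is an explicit scheme with stencils of radius $Ch$ that satisfies 2–4 with $r=p$ and $s=p+1$, for $\tau\le h/C$.

Both rest on Theorem 3 below. It constructs an unfitted de Rham subcomplex with local $L^2$-bounded commuting projections, in every dimension and degree, with no assumption on the active domain.

The starting point is the idea of Burman, Hansbo and Larson [BHL] for the scalar wave equation: keep only interior unknowns, extend them stably across the boundary while reproducing polynomials (see also [BVM]), and lump the mass matrix of the extended space.

*Scope.* The constructions are local and finite, but the stencil constants are not optimized. Integrals are assumed exact, and no numerical experiments are reported. Near $\Sigma$ we change the coupling of the unknowns as well as the material matrices, so the class of schemes is wider than the effective-permittivity class of [WBC].

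## 2. A commuting discrete extension

### Background complexes

Let $V^k$, $0\le k\le n$, be one of two complexes of differential forms on $\mathbb R^n$.

* **Simplicial elements.** $V^k=\mathcal P_p^-\Lambda^k$ on a shape-regular, quasi-uniform triangulation [AFW]. The canonical moments $\lambda_i$ are defined from reference simplices using a global vertex order, and $\varphi_i$ is the dual basis.
* **Splines** [BRSV]. There is one index $i$ for each $k$-cell of a cubical grid, and $\lambda_i$ is integration over that cell. If the cell has directions $I$, then $\varphi_i$ is $dx^I$ times the tensor B-spline centered on the cell, of degree $p-1$ in the directions $I$ and $p$ in the others. The *elements* are the knot cubes.

Each index $i$ belongs to a mesh cell; let $x_i$ be a vertex of that cell. A matrix is *local* if its entries are bounded by $C$ and vanish when $|x_i-x_j|>Ch$. Local matrices are bounded in the Euclidean norm $|\cdot|$, and their products are local.

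In the proofs of Sections 2 and 3 we dilate so that $h=1$. On returning to width $h$, all components are scaled by $h^{-n/2}$. This preserves $L^2$ norms and gives $d$ a factor $h^{-1}$.

Write $\Phi c=\sum c_i\varphi_i$. Put $p_0=p+1$ and $p_k=p$ for $k\ge1$. We use three standard facts, stated for $h=1$.

**(B1)** The $\varphi_i$ are bounded and locally supported. On each element the nonzero ones are uniformly linearly independent. $V^k$ contains the polynomial forms of degree $<p_k$.

**(B2)** There is a matrix $D$ with $d\Phi=\Phi D$, and $\lambda(du)=D\lambda(u)$ for smooth $u$. Also $\Phi\lambda(1)=1$. An entry $D_{ij}$ is nonzero only if the cell of $j$ is contained in the cell of $i$. The entries of $D$ and $\lambda(1)$ lie in a fixed finite set.

**(B3)** For a finite mesh subcomplex $K$, let $C(K)$ be the graded space of vectors indexed in $K$. With boundary $\partial=D^T$ and augmentation $\lambda(1)^T$, it computes the reduced real homology of $K$, naturally under inclusions.

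For splines, (B3) is cubical homology. For simplices, map each simplex to integration over it. The complex of trace-free forms on a simplex has cohomology only in top degree, where it is detected by the integral [CMO]. Adding one simplex at a time and using the five lemma gives (B3).

Let $O\subset\mathbb R^n$ be a bounded Lipschitz open set with boundary $\Gamma$. Let $O_h$ be the union of the closed elements meeting $\overline O$. We use the Hodge decomposition on $O$,

$$u=d\mathcal Ku+\mathcal Kdu+\mathcal Hu,\qquad u\in H\Lambda^k(O).\tag{2}$$

Here $\mathcal Kz$ is the minimal-norm potential of the exact part of $z$. The operator $\mathcal K$ is compact on $L^2$, and the harmonic projection $\mathcal H$ has finite rank [P].

**Theorem 3.** There are a mesh subcomplex $K\subset O$ and linear maps $\pi:L^2\Lambda^k(O)\to V^k$, with ranges $X^k$, such that:

(i) $X^k$ has a basis $\psi_i$, indexed in $K$, with $\psi_i$ supported in $B(x_i,Ch)$. If $x_i\in O$ and $\operatorname{dist}(x_i,\Gamma)>Ch$, then $i$ belongs to $K$ and $\psi_i=\varphi_i$. The coefficients $\hat v$ of $v\in X^k$ satisfy $|\hat v|\simeq\|v\|_O\simeq\|v\|_{\mathbb R^n}$.

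(ii) $\pi(v|_O)=v$ for $v\in X^k$. On $O_h$ we have $d\pi u=\pi du$ for $u\in H\Lambda^k(O)$, and the matrix of $d$ is $h^{-1}D$ restricted to $K$.

(iii) For an element $T$ with center $x_T$, $\|\pi u\|_T\lesssim\|u\|_{O\cap B(x_T,Ch)}$. For polynomial forms $q$ of degree $<p_k$, $\pi q=q$ on $O_h$. For integers $0\le s\le p_k$, $\|u-\pi u\|_O\lesssim h^s\|u\|_{H^s(O)}$.

(iv) The inclusion of $X^\bullet|_O$ in $H\Lambda^\bullet(O)$ and $\pi$ induce mutually inverse maps on cohomology. For $v\in X^k$ there is $y\in X^k$ with $dy=dv$ in $O$ and $\|y\|_O\lesssim\|dv\|_O$.

### Filling cycles

Let $K(x,r)$ consist of the cells of $K$ contained in the closed ball $B(x,r)$. We use the classical method of acyclic carriers in the following form.

**Filling principle.** Suppose the inclusion $K(x,r)\to K(x,r')$ factors through a nonempty contractible space. Then every augmented cycle $z$ on $K(x,r)$ equals $\partial y$ for some $y$ on $K(x,r')$ with $|y|\le C(r')|z|$.

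Existence follows from (B3). The minimal-norm solution obeys the bound because, by (B2), only finitely many matrices occur.

The next lemma is essentially known [AG, BRSV]. We give a proof that covers both families.

**Lemma 1.** There is a map $\Lambda u=((u,w_i))_i$ with $\Lambda\Phi=I$ and $\Lambda d=D\Lambda$, where the $w_i$ are smooth, bounded in $L^2$, and supported in $B(x_i,C)$.

*Proof.* Let $Ju=\lambda(\eta*u)$ for a fixed mollifier $\eta$. Then $(J\Phi)^T$ is a local chain map that preserves the augmentation. Starting with $G=0$ in degree $-1$, define $G$ by induction on the degree through

$$\partial Ge_i=e_i-(J\Phi)^Te_i-G\partial e_i.$$

The right side is a cycle near $x_i$. In the full mesh the filling principle applies, with a ball as the contractible space. So $G$ can be chosen local, and $I-J\Phi=DG^T+G^TD$.

By (B1) there are smooth, locally supported $z_i$, bounded in $H^1$, with $(\varphi_j,z_i)=\delta_{ij}$. Put $Zu=((u,z_i))_i$ and

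$$\Lambda=J+DG^TZ+G^TZd,$$

where in $Zd$ the derivative is moved onto $z_i$. Then $\Lambda\Phi=I$ and $D\Lambda=Jd+DG^TZd=\Lambda d$. ∎

Fix $c_0\ge1$ such that $B(x_i,c_0)$ contains the cell of $i$, the support of $w_i$, and all elements on which $\varphi_i$ is nonzero.

### The interior complex

Let $\delta$ be the signed distance to $\Gamma$, positive in $O$. In a chart where $O$ is the epigraph, in direction $e$, of an $M$-Lipschitz function, $\delta(x+\sigma e)\ge\delta(x)+\sigma/(1+M)$ for small $\sigma>0$. Patch these directions with a partition of unity and dilate. This gives constants $a,\delta_0>0$ and a smooth vector field $\nu$ with

$$|\nu|\le1,\qquad|\nabla\nu|\le Ch,\qquad\nu\cdot\nabla\delta\ge2a\ \text{ a.e. on }\{|\delta|<2\delta_0/h\}.$$

Let $f$ be the mollification of $\delta$ with radius $L$, a constant chosen below. For small $h$,

$$|f-\delta|\le L,\quad|\nabla f|\le1,\quad|\nabla^2f|\le C/L,\qquad\nu\cdot\nabla f\ge a\ \text{ on }\{|\delta|\le\delta_0/h\}.\tag{3}$$

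Let $K_j$ be the complex of cells all of whose vertices satisfy $f\ge j$.

**Lemma 2.** There is $A\ge1$ such that the following holds for every $R\ge1$ and $L\ge L(R)$. If $|\nabla f(x)|\ge a$, $1\le r\le R$ and $|f(x)-j|\le r$, then $K_j(x,r)\to K_j(x,Ar)$ factors through a nonempty contractible space.

*Proof.* The constant $A$ below depends only on $a$, $n$ and the mesh regularity. For large $L$, the gradient of $f$ is as close to constant as we wish on $B(x,AR+2c_0)$.

In the cubical case, permute and reflect the axes so that $\partial_nf\ge a'=a/(2\sqrt n)$ on that ball. Take the smallest grid box containing $B(x,r)$. Prolong it upward to the first grid level at least $(1+2\sqrt n)r/a'$ above $x$. The resulting box $Y$ lies in $B(x,Ar)$ for suitable $A$, and $f\ge j$ on its top face. By monotonicity, $K_j\cap Y$ is closed under upward motion in $Y$. It therefore deformation retracts onto the top face and is contractible.

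In the simplicial case, choose the $n$th axis along $\nabla f(x)$. The piecewise linear interpolant $f_1$ satisfies $\partial_nf_1\ge a/2$ and $|\nabla f_1|\le2$ on $B(x,Ar)$. As before, there is a box $Y\supset B(x,r)$ of diameter at most $Cr$ such that $Y\cap\{f_1\ge j\}$ is nonempty and contractible. This set contains $K_j(x,r)$. In barycentric coordinates, the map

$$\sum_vt_vv\ \longmapsto\ \sum_{f(v)\ge j}t_vv\Big/\sum_{f(v)\ge j}t_v$$

retracts $\{f_1\ge j\}$ onto $K_j$ and keeps each point in its simplex. This gives the factorization. ∎

Put $r_{-1}=c_0$ and $r_k=A(r_{k-1}+c_0)$. Fix $L=L(r_n)$ and an integer $t\ge L+2c_0+1$. Define

$$K=K_t,\qquad K'=K_{-t}.$$

By (3), $w_i$ is compactly supported in $O$ for $i$ in $K$. Every $\varphi_i$ that is nonzero on an element of $O_h$ has $i$ in $K'$. Let $\rho:C(K')\to C(K)$ be restriction, which commutes with $D$.

**Lemma 3.** There is a local $F:C(K)\to C(K')$ with $DF=FD$ and $\rho F=I$.

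*Proof.* For $-t<j\le t$ we construct an augmented chain map $G_j:C(K_{j-1})\to C(K_j)$ that fixes $C(K_j)$. For $i$ of degree $k$, we require $G_je_i$ to be bounded and supported on $K_j(x_i,r_k)$.

Suppose this is done in degrees below $k$, and let $i$ be in $K_{j-1}$ but not in $K_j$. Then $|f(x_i)-j|\le c_0$, and $|\nabla f(x_i)|\ge a$ by (3). The vector $G_j\partial e_i$ is a cycle on $K_j(x_i,r_{k-1}+c_0)$. Lemma 2 and the filling principle give $G_je_i$ with $\partial G_je_i=G_j\partial e_i$.

Let $F$ be the transpose of the composition of these $2t$ maps. ∎

### Proof of Theorem 3

We correct $F$ so that it reproduces polynomials, using inward shifts as in [EG] and extrapolation. Put

$$W=\{f>-t-c_0-1\},\qquad W_+=\{f>t+2c_0\}.$$

The set $W$ contains the supports of all $w_i$ with $i$ in $K'$. Only basis functions indexed in $K$ are nonzero on $W_+$.

Let $\sigma=2(2t+3c_0+1)/a$ and $T_l(x)=x+l\sigma\nu(x)$ for $1\le l\le p+n+1$. For small $h$ these are diffeomorphisms with derivative close to $I$, and they map $W$ into $W_+$. Indeed, if $|\delta(x)|\le\delta_0/(2h)$, then $f$ increases at rate at least $a/2$ along the shift. The other points of $W$ have $\delta(x)>\delta_0/(2h)$ and move a bounded distance.

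Choose $a_l$ with $\sum_la_lg(l)=g(0)$ for all polynomials $g$ of degree $\le p+n$. The combination of pullbacks $\mathcal R=\sum_la_lT_l^*$ commutes with $d$. It fixes each polynomial form $q$ of degree $\le p$, because $T_l^*q$ is a polynomial in $l$ of degree $\le p+n$.

Let subscripts on $\Lambda$ denote restriction of the indices, and extend coefficient vectors by zero. Then

$$Q=\Lambda_{K'}\mathcal R\Phi:C(K)\to C(K')$$

is local and depends only on $\Phi c|_{W_+}$. Hence it commutes with $D$, and $Q\Lambda_Kq=\Lambda_{K'}q$ for $q$ of degree $<p_k$. Define

$$\boxed{\ \mathrm{Ext}=F+(I-F\rho)Q,\qquad\pi=\Phi\,\mathrm{Ext}\,\Lambda_K,\qquad\psi_i=\Phi\,\mathrm{Ext}\,e_i.\ }$$

The matrix $\mathrm{Ext}$ is local and commutes with $D$. It satisfies $\rho\,\mathrm{Ext}=I$ and $\mathrm{Ext}\,\Lambda_Kq=\Lambda_{K'}q$.

If $v=\Phi\,\mathrm{Ext}\,c$, then $\Lambda_Kv=c$. Since $\Lambda_K$ sees only $O$,

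$$|c|\lesssim\|v\|_O\le\|v\|_{\mathbb R^n}\lesssim|c|.$$

The indices of $K'$ outside $K$ lie within distance $C$ of $\Gamma$, so $\psi_i=\varphi_i$ farther inside. This proves (i), (ii) and the first two claims of (iii).

For the last claim of (iii), extend $u$ to $H^s(\mathbb R^n)$, subtract a polynomial approximation on each ball $B(x_T,C)$, and sum using bounded overlap. We call this the *Bramble–Hilbert argument*. By density, $\pi u\to u$ for all $u\in L^2$.

For (iv), take $y=\pi\mathcal Kdv$. On cohomology, $\pi$ is a left inverse of the inclusion, so it remains to show that it is injective. If $u$ is harmonic and $\pi u$ is exact, then $\|u\|^2=(u,u-\pi u)$. The harmonic space is finite dimensional, so $u=0$ for small $h$. ∎

## 3. Mass lumping that preserves polynomials

The $\psi_i$ may change sign, so row sums of their mass matrix need not be positive. We construct a local positive inverse instead. Write $\hat u$ for the coefficients of $\pi u$.

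**Lemma 4.** Let $M\ge cI$ be a local symmetric matrix on the degree-$k$ indices of $K$. There is a local symmetric $S\ge M^{-1}$ such that

$$|(S^{-1}-M)\hat u|\lesssim h^s\|u\|_{H^s(O)},\qquad s=0,\dots,p_k.$$

If the rows of $M$ are identity rows at distance $>Ch$ from $\Gamma$, the same holds for $S$ with a larger $C$.

*Proof.* Let $q$ range over polynomial forms of degree $<p_k$. Fix $i$ and an element $T\ni x_i$. Let $|\cdot|_R$ be the Euclidean norm over the indices in $B(x_i,R)$. Theorem 3 and polynomial growth give $\|q\|_T\lesssim|\hat q|_C$, and $|\hat q|_R\lesssim R^{p+n}\|q\|_T$ for $R\ge1$.

Choose a constant $C_M\ge\|M\|$ and put $\kappa=1-c/C_M$. The Neumann series gives $I=Z_lM+(I-M/C_M)^l$, where $Z_l$ has norm at most $1/c$ and stencil radius at most $Cl$. Therefore

$$\|q\|_T\le C|M\hat q|_{Cl}+C\kappa^ll^{p+n}\|q\|_T.$$

Fix $l$ so that the last term can be absorbed. Then $|\hat q_i|\lesssim|M\hat q|_{Cl}$. So there is a bounded row vector, supported in $B(x_i,Cl)$, that maps $M\hat q$ to $\hat q_i$ for all $q$. Where $M$ has an identity row, choose the identity row. These rows form a local matrix $B$ with $BM\hat q=\hat q$.

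Put $Y=I-MB$ and add a penalty to the usual symmetrization of $B$:

$$S=B+B^T-B^TMB+c^{-1}Y^TY=M^{-1}+Y^T(c^{-1}I-M^{-1})Y.$$

The first expression is local and symmetric, and has the stated identity rows. The second shows that $S\ge M^{-1}$. It also gives $SM\hat q=\hat q$, since $YM\hat q=0$. Now apply the Bramble–Hilbert argument to $(I-SM)\hat u$ and use $\|S^{-1}\|\le\|M\|$. ∎

## 4. The schemes

### Formulation

We use dual formulations on the two sides of $\Sigma$, in the spirit of primal–mixed coupling [WW]. Set

$$(u,w,\alpha,\beta)=(H,\varepsilon E,\mu,\varepsilon)\ \text{ in }\Omega_+,\qquad(u,w,\alpha,\beta)=(E,-\mu H,\varepsilon,\mu)\ \text{ in }\Omega_-.$$

From now on derivatives are taken separately in $\Omega_\pm$, and $\|v\|_c=\|v\|+\|\operatorname{curl}v\|$. The bracket $\langle\cdot,\cdot\rangle$ is the sum of the $L^2$ products on $\partial\Omega_+$ and $\partial\Omega_-$, each with its own traces and outward normal $n$. Let $P_n$ and $P_t$ be the normal and tangential projections.

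On $\partial\Omega_\pm$, put $v^\sharp=\pm v_\mp$ on $\Sigma$ and $v^\sharp=0$ on $\partial\Omega$. For piecewise $H^2$ fields, the wall and transmission conditions are

$$P_t(w/\beta)=P_tu^\sharp,\qquad P_n(\alpha\dot u)=-P_n(\operatorname{curl}u)^\sharp.\tag{4}$$

The second holds because $\operatorname{curl}E\in H_0(\operatorname{div};\Omega)$ and $\operatorname{curl}H\in H(\operatorname{div};\Omega)$.

By Green's formula, (1) is equivalent to

$$\dot w=\operatorname{curl}u,\qquad(\alpha\dot u,v)+(w/\beta,\operatorname{curl}v)+b(u,v)=0\tag{5}$$

for all piecewise $H(\operatorname{curl})$ fields $v$. Here $b$ is the skew form

$$b(u,v)=\langle n\times u^\sharp,v\rangle=\int_\Sigma(n_+\times u_-)\cdot v_+-(n_+\times v_-)\cdot u_+.$$

Reflection in Lipschitz charts extends a field $z$ on $\Omega_-$ to a field $\tilde z$ compactly supported in $\Omega$, boundedly in both $L^2$ and $H(\operatorname{curl})$. We have

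$$\int_\Sigma(n_+\times z)\cdot v=(\operatorname{curl}\tilde z,v)_{\Omega_+}-(\tilde z,\operatorname{curl}v)_{\Omega_+}.$$

This defines $b$ on piecewise $H(\operatorname{curl})$ and gives the first part of

$$|b(u,v)|\lesssim\|u\|\|v\|_c+\|u\|_c\|v\|,\qquad b(\nabla\psi,v)=0\ \text{ if }\operatorname{curl}v=0.\tag{6}$$

For the second part, extend $\psi_\pm$ across $\Sigma$ in $H^1$ and apply Green's formula on the other side.

Write (5) as $\dot U=\mathcal AU$ for $U=(u,w)$. Let $[\cdot,\cdot]$ be the $L^2$ product with weights $\alpha$ and $1/\beta$. The Maxwell operator $\mathcal A$ is skew-adjoint for this product. It has closed range and compact resolvent on that range [P].

### Discretization

Apply Theorem 3 to $\Omega_+$ and $\Omega_-$, and let $X^k$ now denote the product of the two spaces. Put $\mathbf X=X^1\times X^2$. It splits into the magnetic part $\mathbf X_H=\{(u_+,w_-)\}$ and the electric part $\mathbf X_E=\{(w_+,u_-)\}$.

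Let $m$ be an inner product for which these four components are mutually orthogonal. Let $b_h$ be a skew form on $X^1$ that couples only opposite sides. Define

$$\mathcal A_h(u,w)=(g,\operatorname{curl}u),\qquad m(g,v)=-m(w,\operatorname{curl}v)-b_h(u,v)\quad\forall v\in X^1.\tag{7}$$

This operator is $m$-skew and exchanges $\mathbf X_H$ and $\mathbf X_E$. So it has the form $(\mathsf H,\mathsf E)\mapsto(-\mathcal C^*\mathsf E,\mathcal C\mathsf H)$. With an operator $\Theta$ specified below, the scheme is

$$\mathsf E^{l+1}=\mathsf E^l+\tau\,\mathcal C\mathsf H^{l+1/2},\qquad\mathsf H^{l+3/2}=\mathsf H^{l+1/2}-\tau\,\mathcal C^*\Theta\mathsf E^{l+1}.\tag{8}$$

It starts from the electric part of $\pi U(0)$ and the magnetic part of $\pi U(\tau/2)$. The analysis uses four properties.

**(H1)** $m$ is uniformly equivalent to the $L^2$ product. For each $F\in L^2$, $\sup_{V\in\mathbf X}|m(\pi F,V)-[F,V]|/\|V\|\to0$.

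**(H2)** On $X^1$, $|(b_h-b)(u,v)|\lesssim\|u\|\|\operatorname{curl}v\|+\|\operatorname{curl}u\|\|v\|$. For $v$ smooth on each $\overline\Omega_\pm$, $\sup_{u\in X^1}|(b_h-b)(u,\pi v)|/\|u\|_c\to0$.

**(H3)** For $U=(u,w)\in D(\mathcal A)\cap H^s$ with $\mathcal AU=(\dot u,\dot w)$, the residual

$$R_U(v)=m(\pi\dot u,v)+m(\pi w,\operatorname{curl}v)+b_h(\pi u,v)$$

satisfies $|R_U(v)|\lesssim h^r\|U\|_{H^s}\|v\|_c$ for $v\in X^1$.

**(H4)** $\Theta$ is $m$-self-adjoint and equals $I$ on $\mathbf X_H$. It satisfies $cI\le\Theta\le I$, and $\Theta\pi F\to F$ for $F\in L^2$. Either $\Theta=I$, or $r\le2$ and $\|(I-\Theta)V\|\lesssim h^2\|\mathcal A_h^2V\|$.

**The scheme of Theorem 2.** On each side, give $X^2$ the weighted $L^2$ product. Give $X^1$ the Gram matrix $\alpha S^{-1}$, where $S$ comes from Lemma 4 applied to the $L^2$ mass matrix. Take $b_h=b$ and $\Theta=I$. Theorem 3, Lemma 4 and (6) give (H1)–(H4) with $r=p$ and $s=p+1$. Solving (7) for $g$ only requires multiplication by $S$, so $h\mathcal A_h$ is local.

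### The Yee inner products

For Theorem 1 take splines with $p=2$. In $\Omega_+$ use the grid whose edges carry Yee's magnetic unknowns. In $\Omega_-$ use the dual grid, whose edges carry the electric ones. All unknowns then lie on the same Yee lattice.

Every component of a field in $X^1$ or $X^2$ is continuous and has degree 1 or 2 in each variable. For a univariate cardinal spline $z$ of degree 1 or 2 with coefficients $c_i$, we have, respectively,

$$\sum c_i^2=\|z\|^2+\tfrac16\|z'\|^2,\qquad\sum c_i^2=\|z\|^2+\tfrac14\|z'\|^2+\tfrac1{30}\|z''\|^2.\tag{9}$$

To check this, put $\zeta=2-2\cos\xi$. The Gram symbols in degrees 0, 1, 2 are $1$, $1-\zeta/6$ and $1-\zeta/4+\zeta^2/120$. Each derivative lowers the degree and contributes a factor $\zeta$.

Fix $O=\Omega_\pm$ and $k\in\{1,2\}$. Let $\kappa_{j,\gamma}\ge0$ be the products of the coefficients in (9) for component $j$ and multi-index $\gamma$. Define

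$$m_0(z,v)=\sum_{j,\gamma}\kappa_{j,\gamma}h^{2|\gamma|}(\partial^\gamma z_j,\partial^\gamma v_j)_O,\qquad(N^kz)_j=\sum_l\kappa_{j,e_l}n_l\,\partial_lz_j\ \text{ on }\Gamma.$$

By (9), the matrix of $m_0$ has identity rows away from $\Gamma$. On $\Gamma$, spline gradients are evaluated elementwise, using half-open cubes.

Put $|z|_\Gamma=h^{1/2}\|z\|_\Gamma+h^{3/2}\|\nabla z\|_\Gamma$. The trace inequality $h\|z\|_{\Gamma\cap T}^2\lesssim\|z\|_T^2+h^2\|\nabla z\|_T^2$ holds for Lipschitz $\Gamma$: extend $z$ from the cube $T$ with a cutoff and integrate along the graph direction. With inverse inequalities and the Bramble–Hilbert argument, it gives

$$|v|_\Gamma\lesssim\|v\|\quad(v\in X^k),\qquad|z-\pi z|_\Gamma+h\|\nabla(z-\pi z)\|\lesssim h^2\|z\|_{H^2}.\tag{10}$$

Write $P^1=P_n$ and $P^2=P_t$.

**Lemma 5.** There is an inner product $m^k$ on $X^k$, uniformly equivalent to that of $L^2(O)$, whose matrix is local and has identity rows at distance $>Ch$ from $\Gamma$. For $z\in H^2(O)$ and $v\in X^k$,

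$$m^k(\pi z,v)=(z,v)+h^2\langle N^kz,(I-P^k)v\rangle_\Gamma-h^2\langle P^kz,N^kv\rangle_\Gamma+O(h^2\|z\|_{H^2}\|v\|).\tag{11}$$

*Proof.* We add Nitsche-type terms and a ghost penalty [B]. For each element $T$ meeting $\Gamma$, let $O_T=O\cap B(x_T,Rh)$, and let $q_T$ be the $L^2(O_T)$ projection onto affine fields. Set

$$j(z,v)=\sum_T(z-q_Tz,v-q_Tv)_{O_T},$$

$$m^k(z,v)=m_0(z,v)-h^2\langle N^kz,P^kv\rangle_\Gamma-h^2\langle P^kz,N^kv\rangle_\Gamma+\gamma_0\,j(z,v).$$

To prove positivity, take $h=1$ and $R$ large. On $T$ we have $v-q_Tv=\pi(v-q_Tv)$, so $\|v-q_Tv\|_T\le C\|v-q_Tv\|_{O_T}$. By the cone property, $O_T$ contains a ball of radius $cR$, so $|\nabla q_Tv|^2\le CR^{-5}\|v\|_{O_T}^2$. The sets $O_T$ overlap at most $CR^3$ times. Hence

$$\|\nabla v\|_\Gamma^2\le Cj(v,v)+CR^{-2}\|v\|^2,$$

with $C$ independent of $R$. Also $m_0(v,v)\ge\|v\|^2$, and

$$2|\langle N^kv,P^kv\rangle_\Gamma|\le\tfrac14\|v\|^2+C\|\nabla v\|_\Gamma^2.$$

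Fixing $R$ and $\gamma_0$ large gives $m^k(v,v)\ge\frac12\|v\|^2$. The upper bound follows from inverse inequalities and (10).

For (11), the Bramble–Hilbert argument bounds $j(\pi z,\pi z)^{1/2}$ by $Ch^2\|z\|_{H^2}$. It gives the same bound for $h^{|\gamma|}\|\partial^\gamma(\pi z)_j\|$ in the terms with $|\gamma|\ge2$. These contributions belong to the remainder. In the other terms, Theorem 3(iii) and (10) allow us to replace $\pi z$ by $z$. Integrating the terms with $|\gamma|=1$ by parts gives $h^2\langle N^kz,v\rangle_\Gamma$ plus a remainder. Adding the two boundary terms gives (11). ∎

For $k=1$, replace the matrix of $m^1$ by $S^{-1}$ from Lemma 4. This preserves (11), the norm equivalence and the identity rows. On each side take $m=\alpha m^1\oplus\beta^{-1}m^2$. Define

$$\ell(u,v)=\langle P_n(\operatorname{curl}u)^\sharp,N^1v\rangle-\langle P_tu^\sharp,N^2\operatorname{curl}v\rangle,$$

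$$b_h(u,v)=b(u,v)-h^2\ell(u,v)+h^2\ell(v,u).$$

Then $h\mathcal A_h$ is local. Away from the surfaces its equations are

$$\dot{\hat w}=h^{-1}D\hat u,\qquad\dot{\hat u}=-(\alpha\beta h)^{-1}D^T\hat w,$$

with $D$ the edge–face incidence matrix. These are Yee's equations.

**Lemma 6.** These forms satisfy (H1)–(H3), with $s=3$ and $r$ as in Theorem 1.

*Proof.* For smooth fields compactly supported in $\Omega_+\cup\Omega_-$, the boundary terms in (11) vanish. Density gives (H1).

With $|\cdot|_\Gamma$ summed over both sides,

$$h^2|\ell(u,v)|\lesssim|\operatorname{curl}u|_\Gamma|v|_\Gamma+|u|_\Gamma|\operatorname{curl}v|_\Gamma.\tag{12}$$

Together with (10), this gives the first part of (H2). For smooth $v$ we have $|\pi v|_\Gamma+|\operatorname{curl}\pi v|_\Gamma=O(h^{1/2})$, which gives the second part.

For (H3), apply (11) to $\alpha\dot u$ and to $w/\beta$. By (4), the two terms of the form $-h^2\langle P^kz,N^k\cdot\rangle$ add up to $h^2\ell(u,v)$. Using (5), we obtain

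$$\begin{aligned}R_U(v)={}&b(\pi u-u,v)+h^2\ell(u-\pi u,v)+h^2\ell(v,\pi u-u)\\&+h^2\Big\{\ell(v,u)+\langle N^1(\alpha\dot u),P_tv\rangle+\langle N^2(w/\beta),P_n\operatorname{curl}v\rangle\Big\}\\&+O(h^2\|U\|_{H^3}\|v\|_c).\end{aligned}$$

Since $\pi$ commutes with curl, (6), (10) and (12) bound the first line by $Ch^2\|U\|_{H^3}\|v\|_c$.

Inside the braces, $v$ appears only through the traces $P_tv$ and $P_n\operatorname{curl}v$ from either side. On Lipschitz surfaces, (10) bounds the braces by $Ch^{-1/2}\|U\|_{H^3}\|v\|_c$. This gives $r=3/2$.

On $C^{1,1}$ surfaces, $n$ has a Lipschitz extension. Each coefficient $a$ of those traces is then the trace of an $H^1(\mathbb R^3)$ field of norm at most $C\|U\|_{H^3}$. For terms that live only on $\Sigma$, cut this field off near $\partial\Omega$. On either subdomain,

$$\langle a,P_tv\rangle_\Gamma=(\operatorname{curl}v,n\times a)-(v,\operatorname{curl}(n\times a)),$$

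$$\langle a,P_n\operatorname{curl}v\rangle_\Gamma=(\nabla(a\cdot n),\operatorname{curl}v).$$

The braces are therefore bounded by $C\|U\|_{H^3}\|v\|_c$, which gives $r=2$. ∎

## 5. Recovering the full time step

We choose $\Theta$ as a polynomial filter that acts only near the surfaces. Related polynomial modifications appear in local time stepping [DG]. In this section $\|\cdot\|$ is the $m$-norm, and $\sigma_0=12c_*^2$.

**Lemma 7.** There is a local $\Theta$ that satisfies (H4), equals the identity at distance $>Ch$ from the surfaces, and obeys

$$h^2m(\Theta\mathcal Cv,\mathcal Cv)\le\sigma_0\|v\|^2\qquad(v\in\mathbf X_H).$$

*Proof.* Put $\mathcal D=h\mathcal C$. Call an index *regular* if its row in the Gram matrix of $m$ is the plain diagonal row, with weight $\alpha$ or $1/\beta$. For an electric index, also require its row of $\mathcal D$ to be Yee's. Irregular indices lie within $Ch$ of the surfaces.

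Define coordinate projections as follows:

* $\chi_0$ projects onto the irregular electric indices.
* $\chi_1$ projects onto the irregular magnetic indices and those on which $\chi_0\mathcal D$ depends.
* $\chi_2$ projects onto the indices of $\chi_0$ and all rows in which $\mathcal D\chi_1$ is nonzero.

Each contains all irregular indices of its kind, so each is $m$-orthogonal.

The squared norm of the lattice curl is $\max_\xi4\sum_j\sin^2(\xi_j/2)=12$. Extending by zero separately on each side gives $\|(1-\chi_0)\mathcal Dv\|^2\le\sigma_0|v|_0^2$, where $|\cdot|_0$ is the plain diagonal norm. We also have $\chi_0\mathcal D=\chi_0\mathcal D\chi_1$ and $(1-\chi_2)\mathcal D\chi_1=0$. It follows that

$$\|\mathcal Dv\|^2\le\sigma_0\|v\|^2+C_1\|\chi_1v\|^2,\qquad\|(1-\chi_2)\mathcal Dv\|^2\le\sigma_0\|v\|^2-\sigma_0\|\chi_1v\|^2.$$

Thus, for $0\le\vartheta\le\sigma_0/C_1$,

$$\|(1-\chi_2)\mathcal Dv\|^2\le\sigma_0\|v\|^2-\vartheta\big(\|\mathcal Dv\|^2-\sigma_0\|v\|^2\big).\tag{13}$$

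Let $A=\mathcal D^*\mathcal D$ and $A'=\mathcal D\mathcal D^*$. Both are local, with spectra in $[0,\sigma_1]$ for some constant $\sigma_1\ge\sigma_0$. Put

$$g(\sigma)=1-\Big(1-\frac{\sigma}{2\sigma_1}\Big)^l.$$

Fix $l$ so large that $\vartheta:=g(\sigma_0)^{-2}-1\le\sigma_0/C_1$. On $\mathbf X_E$ define

$$\Theta=I-g(A')\chi_2\,g(A').$$

Use $g(A')\mathcal D=\mathcal Dg(A)$ and apply (13) to $g(A)v$:

$$\begin{aligned}m(\Theta\mathcal Dv,\mathcal Dv)&=m\big(A(1-g(A)^2)v,v\big)+\|(1-\chi_2)\mathcal Dg(A)v\|^2\\&\le\sigma_0\|v\|^2+m\big((A-\sigma_0)\big(1-(1+\vartheta)g(A)^2\big)v,v\big).\end{aligned}$$

On $[0,\sigma_1]$ the function $g$ is nonnegative and increasing, and $(1+\vartheta)g(\sigma_0)^2=1$. So the last term is nonpositive.

On the same interval $g\le1-2^{-l}$, which gives $cI\le\Theta\le I$. Since $g(0)=0$, we have $\|(I-\Theta)V\|\lesssim h^2\|\mathcal A_h^2V\|$. Finally, $I-\Theta$ is supported within $Ch$ of the surfaces. For small $h$ it annihilates $\pi F$ whenever $F$ has compact support in $\Omega_+\cup\Omega_-$. Density gives $\Theta\pi F\to F$ for all $F\in L^2$. ∎

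This completes the construction and proves part 1 of Theorem 1. The remaining arguments apply to both theorems. Write $m_\Theta(U,V)=m(\Theta U,V)$, with norm $\|\cdot\|_\Theta$. The spatial operator $\mathcal B_h=\mathcal A_h\Theta$ is $m_\Theta$-skew.

## 6. Conservation and convergence

**Energy.** By Lemma 7, $\tau\|\mathcal C\|_\Theta\le2\theta<2$. For Theorem 2 the same holds with $\theta=1/2$ when $\tau\le h/C$, because $h\mathcal A_h$ is local. From (8),

$$\|\mathsf H^{l+3/2}\|_\Theta^2-\|\mathsf H^{l+1/2}\|_\Theta^2=-m_\Theta(\mathsf E^{l+1},\mathsf E^{l+2}-\mathsf E^l).$$

Hence the energy

$$\|\mathsf E^l\|_\Theta^2+\|\mathsf H^{l+1/2}\|_\Theta^2+\tau\,m_\Theta(\mathsf E^l,\mathcal C\mathsf H^{l+1/2})$$

is conserved. It lies between $1-\theta$ and $1+\theta$ times the sum of its first two terms. All powers of the time-step map are therefore uniformly bounded in $L^2$.

**Gauss laws.** Every increment in (8) lies in $\operatorname{ran}\mathcal A_h$. So $\operatorname{div}w$ is constant in time, pointwise in $\Omega_\pm$. Moreover, $m(\mathsf E^l,Z)$ and $m(\mathsf H^{l+1/2},Z)$ are constant for every static field $Z\in\ker\mathcal A_h$. Away from the surfaces, taking $Z=(\nabla\varphi_i,0)$ gives Yee's divergence constraint for $u$.

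**Field error.** Let $U\in C^3([0,T];H^s)$ be a solution of norm one. Define $a(t)\in X^1$ by

$$m(a,v)+m(\operatorname{curl}a,\operatorname{curl}v)=R_{U(t)}(v)\qquad\forall v\in X^1.$$

By (H3) and linearity, $a$ and its first three time derivatives are $O(h^r)$ in $\|\cdot\|_c$. Put $\widetilde U=(\pi u,\pi w-\operatorname{curl}a)$. By (7) and commutation,

$$\partial_t\widetilde U-\mathcal A_h\widetilde U=(a,-\operatorname{curl}\dot a)=:e,$$

and $e,\dot e,\ddot e$ are $O(h^r)$.

Since $\|\mathcal A_h\|\lesssim h^{-1}$ and $r\ge1$, the quantity

$$\mathcal A_h^2\widetilde U=\partial_t^2\widetilde U-\dot e-\mathcal A_he$$

is bounded, and so is its time derivative. Put $U^\circ=\Theta^{-1}\widetilde U$. By (H4), $U^\circ-\widetilde U$ and its time derivative are $O(h^r)$. Therefore

$$\|U^\circ-U\|+\|\partial_tU^\circ-\mathcal B_hU^\circ\|\lesssim h^r,\qquad\|\partial_t^3U^\circ\|\lesssim1.\tag{14}$$

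By Taylor's formula, the staggered samples of $U^\circ$ satisfy (8) with a defect $O(\tau(h^r+\tau^2))$ per step. The initial discrepancy is $O(h^r)$. Summing the defects with the uniform power bound proves part 4.

## 7. The spectrum

Limits are taken along any sequence of meshes with $h\to0$. By (H1),

$$V_h\to V,\quad V_h'\rightharpoonup V'\quad\Longrightarrow\quad m(V_h,V_h')\to[V,V'].\tag{15}$$

By (H4), $\Theta$ and $\Theta^{-1}$ preserve strong limits. Hence (15) also holds for $m_\Theta$, and by self-adjointness $\Theta$ preserves weak limits.

**Step 1: resolvents.** Let $F_h\to F$ with $F_h\in\mathbf X$, and put $U_h=(I\mp\mathcal B_h)^{-1}F_h$. Both $U_h$ and $\mathcal A_h\Theta U_h$ are bounded. Along a subsequence, $U_h$ and $\Theta U_h$ converge weakly to some $U$, and the first component of $\Theta U_h$ converges weakly in piecewise $H(\operatorname{curl})$.

Test (7) with $\pi v$ for piecewise smooth $v$. By (15), (6), (H2) and density, $(I\mp\mathcal A)U=F$. Moreover,

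$$\|U_h\|_\Theta^2=m_\Theta(F_h,U_h)\to[F,U]=[U,U].$$

Expanding $\|U_h-\pi U\|_\Theta^2$ shows that $U_h\to U$ strongly. The limit is unique, so the whole sequence converges.

**Step 2: ranges and kernels.** Let $F=\mathcal AY$. By Step 1, $Y_h=(I-\mathcal B_h)^{-1}\pi(Y-F)$ tends to $Y$. Hence $\mathcal B_hY_h\to F$.

Now let $(u,w)\in\ker\mathcal A$. By (H1), (H2), (5) and (6), the functional

$$v\mapsto m(\pi w,\operatorname{curl}v)+b_h(\pi u,v)$$

is $o(1)\|v\|_c$ on $X^1$. Here the second part of (H2) extends to all piecewise $H(\operatorname{curl})$ fields by density and the first part.

By Theorem 3(iv), $\pi u-u$ is a piecewise gradient. So for curl-free $v$,

$$b_h(\pi u,v)=b(\pi u,v)=b(u,v)=0.$$

By the Poincaré inequality in Theorem 3(iv), the functional equals $m(\operatorname{curl}y,\operatorname{curl}v)$ for some $y\in X^1$ with $\operatorname{curl}y\to0$. Then $\Theta^{-1}(\pi u,\pi w-\operatorname{curl}y)$ lies in $\ker\mathcal B_h$ and tends to $(u,w)$.

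Let $\mathcal P_h$ and $\mathcal P$ be the orthogonal projections onto $\operatorname{ran}\mathcal B_h$ and $\operatorname{ran}\mathcal A$, for $m_\Theta$ and $[\cdot,\cdot]$ respectively. We have shown that $F_h\to F$ implies $\mathcal P_hF_h\to\mathcal PF$.

**Step 3: compactness.** Suppose that $U_h=(u,w)\in\operatorname{ran}\mathcal A_h$, that $U_h\rightharpoonup0$, and that $\mathcal B_hU_h$ is bounded. We claim that $U_h\to0$.

Write $\Theta U_h=(u_1,w_1)$ and $\mathcal B_hU_h=(g,\operatorname{curl}u_1)$. Applying $\pi$ to (2) gives

$$u_1=\nabla\psi+z,\qquad\psi\in X^0,\qquad z=\pi(\mathcal K\operatorname{curl}u_1+\mathcal Hu_1).$$

Also $w=\operatorname{curl}y$ with $y=\pi\mathcal Kw$. Since $\mathcal K$ and $\mathcal H$ are compact, $y$ and $z$ tend to zero in $L^2$. Their curls are bounded.

Write $U_h=\mathcal A_h(y_0,w_0)$. Then $y_0-y$ is curl-free, so (7), (6) and (H2) give

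$$m(u,\nabla\psi)=-b_h(y_0,\nabla\psi)=-b_h(y,u_1-z).$$

Equation (7) for $\Theta U_h$ gives $m(w_1,w)=-m(g,y)-b_h(u_1,y)$. Adding these identities and using skewness,

$$\|U_h\|_\Theta^2=m(u,z)+b_h(y,z)-m(g,y).$$

This tends to zero by (6) and (H2), which proves the claim.

**Step 4: conclusion.** Let $\Pi_h$ be the $L^2$ projection onto $\mathbf X$, and set

$$G_h^\pm=(I\mp\mathcal B_h)^{-1}\mathcal P_h\Pi_h,\qquad G^\pm=(I\mp\mathcal A)^{-1}\mathcal P.$$

Steps 1 and 2 give $G_h^\pm\to G^\pm$ strongly. If $F_h\rightharpoonup0$, then for every $F$,

$$m_\Theta(G_h^+F_h,\Pi_hF)=m_\Theta(\Pi_hF_h,G_h^-F)\to0.$$

So $G_h^+F_h\rightharpoonup0$, and Step 3 makes this convergence strong.

Since $G^+$ is compact, it follows that $(G_h^+-G^+)F_h\to0$ for every weakly convergent sequence $F_h$. Hence $\|G_h^+-G^+\|\to0$.

After complexification, the nonzero eigenvalues of these operators are $(1-i\omega_h)^{-1}$ and $(1-i\omega)^{-1}$, where $\omega_h$ and $\omega$ are the nonzero eigenfrequencies. Norm convergence of compact operators gives convergence with multiplicity and excludes other finite accumulation points. In particular $1$ is not in the spectrum of $G^+$, so no nonzero $\omega_h$ tends to zero.

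Finally, suppose that the eigenspace of $\omega\ne0$ has dimension $d_\omega$ and lies in $H^s$. Apply (14) to the solutions $e^{i\omega t}U_0$ with $U_0$ in this eigenspace. This gives a $d_\omega$-dimensional subspace of $\mathbf X$ on which

$$\|(\mathcal B_h-i\omega)V\|_\Theta\le Ch^r\|V\|_\Theta.$$

By the spectral theorem, at least $d_\omega$ discrete frequencies lie within $Ch^r$ of $\omega$. They are exactly those that converge to $\omega$. This proves part 3 and completes the proofs of Theorems 1 and 2. ∎
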